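\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}
\title{\bf Using a $q$-shuffle algebra and a loop space to compute the Hochschild cohomology of $U^+_q(\g)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
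\maketitle

\begin{abstract}
Let $U^+_q$ be the positive part of the quantized enveloping algebra of a symmetrizable Kac--Moody algebra $\g$, with $q$ transcendental. For finite-dimensional $\g$, the Hochschild cohomology of $U^+_q$ was found in degree $0$ by Caldero and in degree $1$ by Launois, Lopes and Oppong. We compute it in every degree and every weight, for every affine or indefinite $\g$. As a graded vector space, it is the cohomology of the flag variety of $\g$ tensored with the cohomology of the based loop space of that variety. For finite-dimensional $\g$ we express it by extensions between Verma modules. One step of the proof resembles Terwilliger's treatment of commutators in a $q$-shuffle algebra.
\end{abstract}

\section{Introduction}

Let $\g$ be a complex Kac--Moody algebra whose Cartan matrix is symmetrizable and indecomposable. The algebra $U^+_q=U^+_q(\g)$ has one generator for each simple root, subject to the $q$-Serre relations \cite{lusztig}. This paper is about the problem of computing its Hochschild cohomology $\HH^n(U^+_q)$. For $n=0,1,2$ this space describes the center, the outer derivations, and the infinitesimal deformations.

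For finite-dimensional $\g$, Caldero \cite{caldero} described the center. Launois and Lopes \cite{LL} found $\HH^1$ for $\mathfrak{sl}_4$, and in 2025 Launois, Lopes and Oppong \cite{LLO} found $\HH^1$ for every simple $\g$ of rank at least two. For $\mathfrak{sl}_3$ the algebra is a down-up algebra, and higher degrees are treated in \cite{CHS}. For $\widehat{\mathfrak{sl}}_2$, Terwilliger showed that the center is trivial \cite[Lemma~6.1]{altCE}. We know of no infinite-dimensional $\g$ for which the cohomology has been computed in all degrees.

In \cite{beck}, Terwilliger obtains the Beck root vectors of $U^+_q(\widehat{\mathfrak{sl}}_2)$ in closed form. He works in Rosso's $q$-shuffle algebra, in which $U^+_q$ is the orthogonal complement of the Serre ideal, and he identifies an element by its commutators with the generators. To evaluate such a commutator he removes the first letter of each word, which turns it into a $q$-commutator of lower degree \cite[Lemma~7.3]{beck}. We adopt the same setting, and a similar computation appears in the proof of Lemma \ref{lem:module}.

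To state the outcome, let $W$ be the Weyl group of $\g$, with length function $\ell$, and let $\rho$ be a Weyl vector. Let $X$ be the flag variety of $\g$ and $\Omega X$ its based loop space. The root lattice grades $\HH^n(U^+_q)$, and we write $\HH^n(U^+_q)_\mu$ for the part of weight $\mu$. Assume that $\g$ is affine or indefinite and that $q$ is transcendental. Theorem \ref{thm:main} states that
\begin{align*}
\dim \HH^n(U^+_q)_{2(w\rho-\rho)}=\dim H^{n-2\ell(w)}(\Omega X;\C)\qquad\quad (w\in W),
\end{align*}
and that no other weights occur.

Several explicit formulas follow. For example, let $\g$ be indefinite, and define integers $c_k$ by
\begin{align}
\label{eq:ck}
W(t)=\sum_{w\in W}t^{\ell(w)}=(1-t^2)\prod_{k\geq 1}(1-t^k)^{-c_k}.
\end{align}
Then
\begin{align}
\label{eq:indef}
\sum_{n\geq 0}\dim \HH^n(U^+_q)\,t^n=\frac{W(t^2)}{1-t^2}\prod_{k\geq 1}(1+t^{2k-1})^{c_k}.
\end{align}
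For $\g=\widehat{\mathfrak{sl}}_2$ we find that $\dim \HH^n(U^+_q)=2n$ for $n\geq 1$.

For finite-dimensional $\g$ we obtain a description in all degrees by extensions between Verma modules, though not a closed formula. We do not determine the cup product, and we do not treat algebraic values of $q$.

Other ideas in the proof come from earlier work. It is known that a twisted adjoint action makes $U^+_q$ a dual Verma module \cite[Section~7.1]{joseph}, and related actions on the $q$-shuffle algebra appear in \cite{PT}. We reach $q=1$ by the equivalence of Etingof and Kazhdan \cite{EK}. We then localize at root vectors, as in the work of Mathieu \cite{mathieu} and Arkhipov \cite{arkhipov}. The main new step, Proposition \ref{prop:approx}, shows that along powers of a Coxeter element these localizations leave only integrable modules in low degrees. It resembles the stabilization of infinite braids in link homology \cite{rozansky}.

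Section 2 collects background. Sections 3, 4 introduce $U^+_q$ and the $q$-shuffle algebra, and Section 5 converts the problem into one about $\g$. Section 6 concerns localization. The main theorem is proved in Section 7 and applied in Section 8. Section 9 deals with finite type, and Appendix A works out $\widehat{\mathfrak{sl}}_2$.

\section{Preliminaries}

Our notation for Kac--Moody algebras follows \cite{kac}. Let $I=\{1,\ldots,r\}$, and let $(a_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan matrix. Fix positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$. Write $\g=\n^-\oplus\h\oplus\n^+$ and $\mathfrak b^-=\n^-\oplus\h$. The simple roots $\alpha_i\in\h^*$ are linearly independent, and the simple coroots $h_i$ satisfy $\alpha_j(h_i)=a_{ij}$. Put
\begin{align*}
Q=\sum_i\mathbb Z\alpha_i,\qquad Q^+=\sum_i\mathbb N\alpha_i,\qquad (\alpha_i,\alpha_j)=d_ia_{ij},
\end{align*}
where $0\in\mathbb N$. Let $\Delta^+$ be the set of positive roots, and $P^+$ the set of $\eta\in\h^*$ with $\eta(h_i)\in\mathbb N$ for all $i$. Fix $\rho$ with $\rho(h_i)=1$ for all $i$, and write $w\cdot\lambda=w(\lambda+\rho)-\rho$. The simple reflections are $s_1,\ldots,s_r$. We say that $\g$ has {\it infinite type} if it is affine or indefinite.

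\begin{proposition}\label{prop:inf}
{\rm (See \cite[Theorem~4.3]{kac} and \cite{speyer}.)} Let $\g$ have infinite type.
\begin{enumerate}
\item[\rm (i)] If $\beta\in Q^+$ and $\beta(h_i)\geq 0$ for all $i$, then $\beta(h_i)=0$ for all $i$.
\item[\rm (ii)] The expression $(s_1s_2\cdots s_r)^k$ is reduced for every $k\geq 1$.
\end{enumerate}
\end{proposition}

The symbol $\cU$ denotes an enveloping algebra. Let $\cW$ be the category of all $\g$-modules on which $\h$ acts semisimply. It contains the category $\cO$ of \cite[Chapter~9]{kac}. It has enough projectives, namely the sums of modules $\cU(\g)\otimes_{\cU(\h)}\C_\xi$. The symbol $\Ext$ always refers to $\cW$, and its second argument may be a bounded complex.

Let $M(\lambda)$ be the Verma module with highest weight $\lambda$, let $L(\lambda)$ be its simple quotient, and let $\nabla(\lambda)$ be its contragredient dual in $\cO$.

\begin{proposition}\label{prop:bgg}
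{\rm (See \cite[Theorems~3.2.7,~9.1.3]{kumar}.)} For $\eta\in P^+$, the module $L(\eta)$ has a resolution whose term in homological degree $n$ is
\begin{align*}
\bigoplus_{\ell(w)=n}M(w\cdot\eta).
\end{align*}
The weights of $H_n(\n^-,L(\eta))$ are the $w\cdot\eta$ with $\ell(w)=n$, each with multiplicity one. The same holds for $H^n(\n^+,L(\eta))$.
\end{proposition}

\noindent For $\eta=0$ we denote this resolution by $B_\bullet\to\C$.

For $Z\in\cW$ let $C(Z)=\Hom_\h(\Lambda^\bullet(\g/\h),Z)$ be the relative Chevalley--Eilenberg complex. It computes $\Ext^*(\C,Z)$. For a bounded complex $Z$ we take the total complex. The exterior product makes $\cA=C(\C)$ a commutative differential graded algebra, and makes $C(Z)$ a differential graded $\cA$-module. Note that $\cA^0=\C$ and $\cA^1=0$.

The flag variety $X$ is the CW complex formed by the Schubert cells. It has one cell of real dimension $2\ell(w)$ for each $w\in W$, so it is simply connected.

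\begin{proposition}\label{prop:kumar}
{\rm (See \cite[Sections~1,~2]{kumarRH}.)} The graded algebras $H^*(\cA)$ and $H^*(X;\C)$ are isomorphic. Both $\cA$ and $X$ are formal.
\end{proposition}

\noindent By Proposition \ref{prop:kumar} and the Eilenberg--Moore theorem,
\begin{align}
\label{eq:loop}
\Tor^{\cA}(\C,\C)\cong\Tor^{H^*(X;\C)}(\C,\C)\cong H^*(\Omega X;\C),
\end{align}
where $\Tor$ is graded by total cohomological degree.

\section{The algebra $U^+_q$}

Let $\F$ be a field of characteristic zero, and let $q\in\F$ be transcendental over $\mathbb Q$. Put $q_i=q^{d_i}$.

\begin{definition}\rm (See \cite{lusztig}.)
The $\F$-algebra $U^+_q$ has generators $x_i$ $(i\in I)$ and relations
\begin{align}
\label{eq:serre}
\sum_{k=0}^{1-a_{ij}}(-1)^k\begin{bmatrix}1-a_{ij}\\ k\end{bmatrix}_{q_i}x_i^{1-a_{ij}-k}x_jx_i^k=0\qquad (i\neq j).
\end{align}
These are the {\it $q$-Serre relations}. We grade $U^+_q$ by $\deg x_i=\alpha_i$.
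\end{definition}

\begin{lemma}\label{lem:serre}
Let $T_i$ $(i\in I)$ be operators on a $Q$-graded space that satisfy \eqref{eq:serre}. Suppose that $\deg T_i=\alpha_i$ for all $i$, or that $\deg T_i=-\alpha_i$ for all $i$.
\begin{enumerate}
\item[\rm (i)] For scalars $b_i$ and a fixed sign, the operators $v\mapsto b_iq^{\pm(\alpha_i,\deg v)}T_iv$ satisfy \eqref{eq:serre}.
\item[\rm (ii)] If operators $T'_i$ satisfy \eqref{eq:serre} and $T'_iT_j=q^{(\alpha_i,\alpha_j)}T_jT'_i$ for all $i,j$, then the operators $T_i+T'_i$ satisfy \eqref{eq:serre}.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The form $(\,,\,)$ is symmetric, so on a homogeneous vector all terms of a given relation are multiplied by the same scalar.

(ii) This expresses the existence of the twisted coproduct on $U^+_q$; see \cite[1.2.6,~33.1.5]{lusztig}.
\end{proof}

The space $\HH^n(U^+_q)$ is the $n$th self-extension group of $U^+_q$ as a bimodule. The minimal graded free resolution of this bimodule is defined over $\mathbb Q(q)$ and is compatible with field extension. In Section 5 we show, for one choice of $(\F,q)$ and hence for all, that its terms have finite rank. It follows that
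\begin{align*}
\HH^n(U^+_q)=\bigoplus_{\mu\in Q}\HH^n(U^+_q)_\mu,
\end{align*}
where the summand of weight $\mu$ comes from the cochains that raise degree by $\mu$. It also follows that the dimension of each summand is independent of $(\F,q)$. In the proofs we may therefore take
\begin{align*}
\F=\C((\hbar)),\qquad\qquad q=e^{\hbar/2}.
\end{align*}
All complex powers of $q$ are then defined.

\section{The $q$-shuffle algebra}

Let $\mathbb V$ be the free algebra on letters $x_i$ $(i\in I)$, graded by $\deg x_i=\alpha_i$. Give it the bilinear form $\langle\,,\,\rangle$ for which the words are orthonormal. Let $J$ be the ideal of $\mathbb V$ generated by the left-hand sides of \eqref{eq:serre}.

Let $\partial_i$ be the linear map that removes the first letter of a word if that letter is $x_i$, and sends all other words to $0$. Only the scalars are killed by every $\partial_i$. The {\it $q$-shuffle product} $\star$ is the graded product on $\mathbb V$ with identity $1$ such that, for homogeneous $u$,
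\begin{align}
\label{eq:leib}
\partial_i(u\star v)=(\partial_iu)\star v+q^{(\alpha_i,\deg u)}u\star(\partial_iv).
\end{align}
It is associative. Let $U$ be the $\star$-subalgebra generated by the letters, and let $U_\beta$ be its component of degree $\beta$. By \eqref{eq:leib}, each $\partial_i$ preserves $U$.

\begin{proposition}\label{prop:rosso}
{\rm (See \cite[Theorem~15]{rosso}, \cite[Theorem~5]{leclerc}.)} The assignment $x_i\mapsto x_i$ gives an algebra isomorphism $U^+_q\to U$. Moreover $U=J^\perp$.
\end{proposition}

\noindent From now on we identify $U^+_q$ with $U$.

\begin{definition}\rm
A {\it quantum module} is an $\h^*$-graded $\F$-vector space with operators $E_i$, $F_i$ of weights $\alpha_i$, $-\alpha_i$, such that both families satisfy \eqref{eq:serre} and
\begin{align}
\label{eq:EF}
E_iF_j-F_jE_i=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
\end{align}
Here $K_i$ acts in weight $\xi$ as $q_i^{\xi(h_i)}$. On a tensor product, $E_i$ acts as $E_i\otimes K_i+1\otimes E_i$ and $F_i$ acts as $F_i\otimes 1+K_i^{-1}\otimes F_i$. A vector is {\it singular} if every $E_i$ kills it.
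\end{definition}

We write $\Hom_q$ for morphisms of quantum modules, and $M_q(\lambda)$ for the quantum Verma module. A quantum module is a left $U$-module with $x_i$ acting as $F_i$. For this action $M_q(\lambda)$ is free of rank one.

\begin{definition}\label{def:Umu}\rm
Let $\mu\in Q$ and $\lambda=\mu/2$. Let $U^\mu$ be the space $U$, with $U_\beta$ placed in weight $\lambda-\beta$. For $u\in U_\beta$ put
\begin{align*}
F_iu=x_i\star u-q^{(\alpha_i,\beta-\mu)}u\star x_i,\qquad\qquad
E_iu=\frac{K_i\partial_iu}{q_i-q_i^{-1}}.
\end{align*}
\end{definition}

\noindent On $U_\mu$ the operator $F_i$ is the ordinary commutator with $x_i$.

\begin{lemma}\label{lem:module}
The space $U^\mu$ is a quantum module. Its singular vectors are the scalars.
\end{lemma}
\begin{proof}
We remove the first letter from a commutator, as in \cite{beck}. For $u\in U_\beta$, equation \eqref{eq:leib} gives
\begin{align*}
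\partial_iF_ju&=\delta_{ij}u+q^{(\alpha_i,\alpha_j)}x_j\star\partial_iu
-q^{(\alpha_j,\beta-\mu)}\bigl((\partial_iu)\star x_j+\delta_{ij}q^{(\alpha_i,\beta)}u\bigr)\\
&=q^{(\alpha_i,\alpha_j)}F_j\partial_iu+\delta_{ij}(1-K_i^{-2})u.
\end{align*}
Apply $K_i$ and use $K_iF_j=q^{-(\alpha_i,\alpha_j)}F_jK_i$ to get \eqref{eq:EF}.

Reversing all words changes the left-hand side of \eqref{eq:serre} by at most a sign. We have $\langle\partial_iu,v\rangle=\langle u,x_iv\rangle$ and $U=J^\perp$, so the $\partial_i$ satisfy \eqref{eq:serre} on $U$. By Lemma \ref{lem:serre}(i), so do the $E_i$.

The left multiplications by the $x_i$ satisfy \eqref{eq:serre}, and by reversal so do the right multiplications. By Lemma \ref{lem:serre}(i), the two summands in the definition of $F_i$ form families that satisfy \eqref{eq:serre}. They obey the commutation rule in Lemma \ref{lem:serre}(ii), so the $F_i$ satisfy \eqref{eq:serre}. Finally, a singular vector is killed by every $\partial_i$.
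\end{proof}

\begin{lemma}\label{lem:hoch}
Let $P_\bullet\to\F$ be a graded free resolution of the trivial left $U$-module. Then the bimodule $U$ has a graded free resolution with the same ranks. Moreover $\HH^*(U)_\mu$ is the cohomology of the complex of $U$-linear maps $P_\bullet\to U^\mu$ that raise degree by $\mu$.
\end{lemma}
\begin{proof}
For a graded left $U$-module $P$, let $U$ act on the right of $P\otimes U$ by multiplication in the second factor, and on the left by
\begin{align*}
x_i(p\otimes u)=x_ip\otimes u+q^{(\alpha_i,\deg p)}p\otimes(x_i\star u).
\end{align*}
By Lemma \ref{lem:serre} this defines a bimodule. The construction is exact in $P$ and sends $\F$ to $U$.

Suppose that $P$ is free on a homogeneous element $p$. For homogeneous $a,b\in U$, the element $a(p\otimes 1)b$ equals $ap\otimes b$ plus terms whose first factor has lower degree. Hence $P\otimes U$ is a free bimodule on $p\otimes 1$. Thus $P_\bullet\otimes U$ is a resolution of the required kind.

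A right $U$-linear map $\psi:P\otimes U\to U$ is determined by the linear map $\phi(p)=\psi(p\otimes 1)$, which is arbitrary. The map $\psi$ is left $U$-linear if and only if
\begin{align*}
\phi(x_ip)=x_i\star\phi(p)-q^{(\alpha_i,\deg p)}\phi(p)\star x_i
\end{align*}
for all $i$ and all homogeneous $p$. If $\phi$ raises degree by $\mu$, the right-hand side is $F_i\phi(p)$.
\end{proof}

\section{The passage to the Lie algebra $\g$}

For $\lambda\in\h^*$ define
\begin{align*}
N(\lambda)=\cU(\g)\otimes_{\cU(\mathfrak b^-)}\C_{-\lambda}.
\end{align*}
This is the Verma module with lowest weight $-\lambda$. It lies in $\cW$ but not in $\cO$.

\begin{lemma}\label{lem:ext}
Let $\lambda\in\h^*$, $\eta\in P^+$ and $Z\in\cW$.
\begin{enumerate}
\item[\rm (i)] $\Ext^*(N(\lambda),Z)$ is the cohomology of $\Hom_{\mathfrak b^-}(B_\bullet\otimes\C_{-\lambda},Z)$. The $n$th term of this complex is $\bigoplus_{\ell(v)=n}Z_{v\cdot 0-\lambda}$.
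\item[\rm (ii)] $\Ext^n(L(\eta),\nabla(\lambda))$ has dimension $1$ if $\lambda=w\cdot\eta$ with $\ell(w)=n$, and is zero otherwise.
\item[\rm (iii)] The functor $\Ext^n(L(\eta),-)$ commutes with direct sums. It vanishes on $L(\eta')$ for $\eta'\in P^+\setminus\{\eta\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each $B_n$ is free over $\cU(\n^-)$ on weight vectors. So inducing $B_\bullet\otimes\C_{-\lambda}$ from $\mathfrak b^-$ to $\g$ gives a projective resolution of $N(\lambda)$.

(ii) The space $\Hom_\g(Z,\nabla(\lambda))$ is dual to $(Z/\n^-Z)_\lambda$, and the modules induced from $\h$ are free over $\cU(\n^-)$. Hence $\Ext^n(Z,\nabla(\lambda))$ is dual to $H_n(\n^-,Z)_\lambda$. Now use Proposition \ref{prop:bgg}.

(iii) The resolution of $L(\eta)$ gives a spectral sequence
\begin{align*}
E_1^{a,b}=\bigoplus_{\ell(w)=a}\Ext^b(M(w\cdot\eta),Z)\ \Longrightarrow\ \Ext^{a+b}(L(\eta),Z).
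\end{align*}
By (i) and the Chevalley involution, each $E_1^{a,b}$ commutes with direct sums in $Z$. Also $\Ext^b(M(\xi),Z)=H^b(\n^+,Z)_\xi$. For $Z=L(\eta')$ all terms vanish by Proposition \ref{prop:bgg}, since $W\cdot\eta$ and $W\cdot\eta'$ are disjoint.
\end{proof}

Etingof and Kazhdan constructed an equivalence of tensor categories between the classical and quantum categories $\cO$ over $\C[[\hbar]]$. It is the identity on the underlying graded $\C[[\hbar]]$-modules, and it preserves Verma modules. Apply it to $Z[[\hbar]]$ for $Z\in\cO$, take the sum of the weight spaces, and invert $\hbar$. This gives the following statement.

\begin{proposition}\label{prop:EK}
{\rm (See \cite[Section~4]{EK}.)} There is a $\C$-linear functor $\Phi$ from $\cO$ to quantum modules such that:
\begin{enumerate}
\item[\rm (i)] $\Phi Z\cong Z\otimes\F$ as graded spaces, naturally in $Z$;
\item[\rm (ii)] $\Phi M(\xi)\cong M_q(\xi)$;
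\item[\rm (iii)] $\Phi$ induces an isomorphism $\Hom_\g(M(\xi),Z)\otimes\F\to\Hom_q(\Phi M(\xi),\Phi Z)$;
\item[\rm (iv)] $\Phi(Z\otimes Z')\cong\Phi Z\otimes\Phi Z'$.
\end{enumerate}
\end{proposition}

By (i) and (ii), $\Phi B_\bullet$ is a free resolution of the trivial $U$-module, with terms of finite rank. We grade it so that weight $-\beta$ is degree $\beta$. With Lemma \ref{lem:hoch}, this gives the finiteness used in Section 3.

\begin{proposition}\label{prop:classical}
For $\mu\in Q$, $\lambda=\mu/2$ and $n\geq 0$,
\begin{align*}
\dim_\F\HH^n(U)_\mu=\dim_\C\Ext^n(N(\lambda),\nabla(\lambda)).
\end{align*}
\end{proposition}
\begin{proof}
Abbreviate $\nabla=\nabla(\lambda)$. We first show that $\Phi\nabla\cong U^\mu$. Both modules have the character of $M_q(\lambda)$. In both, the singular vectors have weight $\lambda$, by Proposition \ref{prop:EK}(iii) and Lemma \ref{lem:module}. Form the graded dual of either module, with $E_i$, $F_i$ acting as the transposes of $F_i$, $E_i$. This dual is generated by its weight $\lambda$ space, so it is a quotient of $M_q(\lambda)$. By characters it is isomorphic to $M_q(\lambda)$. The claim follows.

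By Proposition \ref{prop:EK} we now have an isomorphism of complexes
\begin{align}
\label{eq:two}
\Hom_\g(B_\bullet,\nabla\otimes\nabla)\otimes\F\cong\Hom_q(\Phi B_\bullet,U^\mu\otimes U^\mu).
\end{align}
On each side, let $\pi$ denote the projection of the second tensor factor onto its highest weight line.

As an $\n^+$-module, $\nabla$ is the graded dual of $\cU(\n^+)$. So the $\n^+$-invariants of weight $\xi$ in $\nabla\otimes\nabla$ correspond to the $\n^+$-maps $\cU(\n^+)\to\nabla$ that send $1$ into $\nabla_{\xi-\lambda}$. In other words, $1\otimes\pi$ maps these invariants bijectively onto $\nabla_{\xi-\lambda}$. Therefore $1\otimes\pi$ gives an isomorphism of complexes
\begin{align}
\label{eq:left}
\Hom_\g(B_\bullet,\nabla\otimes\nabla)\cong\Hom_{\mathfrak b^-}(B_\bullet\otimes\C_{-\lambda},\nabla).
\end{align}
By Lemma \ref{lem:ext}(i), the cohomology of \eqref{eq:left} is $\Ext^*(N(\lambda),\nabla)$.

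On the quantum side, $1\otimes\pi$ commutes with every $F_i$. It sends weight $-\beta$ to weight $-\beta-\lambda$, which is the space $U_{\beta+\mu}$. So it maps the right-hand side of \eqref{eq:two} to the complex in Lemma \ref{lem:hoch}, taken with $P_\bullet=\Phi B_\bullet$. By \eqref{eq:two} and \eqref{eq:left}, the $n$th terms of these two complexes have the same finite dimension. It remains to show that the map is injective, that is, that $1\otimes\pi$ kills no nonzero singular vector.

Let $z=\sum_\beta z_\beta$ be a nonzero singular vector, with $z_\beta\in U^\mu\otimes U_\beta$. Choose $\beta$ of least height with $z_\beta\neq 0$. The component of $E_iz$ in $U^\mu\otimes U_{\beta-\alpha_i}$ is $(1\otimes E_i)z_\beta$. It vanishes for all $i$, so $\beta=0$ by Lemma \ref{lem:module}. Thus $(1\otimes\pi)z\neq 0$.
\end{proof}

\section{Localization at real root vectors}

Let $f\in\g$ be a nonzero real root vector. Since $\operatorname{ad}f$ is locally nilpotent, the powers of $f$ form an Ore set in $\cU(\g)$. Localization $Z\mapsto Z_f$ is an exact functor on $\cW$. The kernel of $Z\to Z_f$ consists of the vectors killed by a power of $f$.

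\begin{definition}\rm
For a bounded complex $Z$ in $\cW$, let $\Gamma_fZ$ be the cone of $Z\to Z_f$, shifted by $[-1]$.
\end{definition}

\noindent There is a natural chain map $\Gamma_fZ\to Z$, and an exact sequence
\begin{align}
\label{eq:les}
H^{j-1}(Z)\to H^{j-1}(Z)_f\to H^j(\Gamma_fZ)\to H^j(Z)\to H^j(Z)_f.
\end{align}

\begin{lemma}\label{lem:loc}
If $f$ acts locally nilpotently on $N\in\cW$, then the map $\Ext^*(N,\Gamma_fZ)\to\Ext^*(N,Z)$ is an isomorphism.
\end{lemma}
\begin{proof}
It is enough to show that $\Ext^*(N,Y)=0$ for a module $Y\in\cW$ on which $f$ is invertible. Let $P_\bullet\to N$ be a projective resolution. Then $\Hom_\g(P_\bullet,Y)=\Hom_\g((P_\bullet)_f,Y)$. The terms of $(P_\bullet)_f$ are projective in the category of weight modules on which $f$ is invertible. This complex is exact because $N_f=0$, so it is contractible.
\end{proof}

For $w\in W$ let $\n_w$ be the sum of the root spaces $\g_\gamma$ with $\gamma\in w\Delta^+$. Let $\cO_w$ consist of the $Z\in\cW$ such that $\cU(\n_w)z$ is finite-dimensional for all $z\in Z$. This class is closed under submodules and quotients. It is closed under extensions, because a left ideal of finite codimension in the finitely generated algebra $\cU(\n_w)$ is finitely generated.

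\begin{lemma}\label{lem:Ow}
Let $w\in W$ and $0\neq f\in\g_{-w\alpha_i}$. If a bounded complex $Z$ has its cohomology in $\cO_w$, then $\Gamma_fZ$ has its cohomology in $\cO_{ws_i}$.
\end{lemma}
\begin{proof}
By \eqref{eq:les}, it suffices to show that for $Y\in\cO_w$ the kernel and cokernel of $Y\to Y_f$ lie in $\cO_{ws_i}$.

Grade $\g$ by giving $w\alpha_i$ degree $0$ and $w\alpha_j$ degree $1$ for $j\neq i$. Let $\mathfrak u$ be the part of positive degree. Then $\mathfrak u\subseteq\n_w$ and $\n_{ws_i}=\C f\oplus\mathfrak u$. Root strings in the direction of a real root are finite, so each graded piece of $\cU(\mathfrak u)$ is finite-dimensional.

Let $y\in Y$ be a weight vector. The degrees occurring in $\cU(\g)y$ are bounded above, since $\cU(\n_w)y$ is finite-dimensional. The same bound holds in $(\cU(\g)y)_f$, since $f$ has degree $0$. Hence $\mathfrak u$ acts locally finitely on both $Y$ and $Y_f$. On the kernel and cokernel in question $f$ is locally nilpotent. Since $\cU(\n_{ws_i})=\C[f]\,\cU(\mathfrak u)$, the lemma follows.
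\end{proof}

Let $\mathcal I$ be the class of all direct sums of modules $L(\eta)$ with $\eta\in P^+$. Every real root vector acts locally nilpotently on a module in $\mathcal I$. For $1\leq i\leq r$ put $\gamma_i=s_1\cdots s_{i-1}\alpha_i$. This is a positive real root.

\begin{lemma}\label{lem:int}
Let $Y\in\cO_w$. If $\g_{-w\gamma_i}$ acts locally nilpotently on $Y$ for $1\leq i\leq r$, then $Y\in\mathcal I$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of real roots $\gamma$ such that both $\g_\gamma$ and $\g_{-\gamma}$ act locally nilpotently on $Y$. For $\gamma\in\Sigma$, the usual product of three exponentials acts on $Y$ and on $\g$, compatibly, and lifts the reflection $s_\gamma$; see \cite[Lemma~3.8]{kac}. Hence $s_\gamma\Sigma=\Sigma$.

Since $Y\in\cO_w$, each $w\gamma_i$ lies in $\Sigma$. The root $w\alpha_i$ is obtained from $w\gamma_i$ by reflecting in $w\alpha_1,\ldots,w\alpha_{i-1}$. By induction every $w\alpha_i$ lies in $\Sigma$. So $\Sigma$ contains all real roots, and $Y$ is integrable.

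A lift of $w$ now acts on $Y$, so $\n^+$ also acts locally finitely. Each weight vector therefore generates an integrable module in $\cO$. Such a module lies in $\mathcal I$ by \cite[Theorem~10.7]{kac}. Thus $Y$ is a sum, and hence a direct sum, of modules $L(\eta)$ with $\eta\in P^+$.
\end{proof}

\begin{proposition}\label{prop:approx}
Let $\g$ have infinite type. For $Z\in\cO$ and $k\geq 1$, there exist a bounded complex $Y$ in $\cW$ and a chain map $Y\to Z$ with these properties:
\begin{enumerate}
\item[\rm (i)] $H^j(Y)\in\mathcal I$ for all $j$, and $H^j(Y)=0$ unless $0\leq j<k$;
\item[\rm (ii)] the map $\Ext^n(N,Y)\to\Ext^n(N,Z)$ is an isomorphism for $n<k$, whenever $N=N(\lambda)$ with $\lambda\in\h^*$ or $N=L(\eta)$ with $\eta\in P^+$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $c=s_1\cdots s_r$. For $m\geq 0$ and $i\in I$ choose $0\neq f_{m,i}\in\g_{-c^m\gamma_i}$. By Proposition \ref{prop:inf}(ii) the roots $c^m\gamma_i$ are positive, so $f_{m,i}\in\n^-$. Hence $f_{m,i}$ kills the generator of $N(\lambda)$, and acts locally nilpotently on every module $N$ in (ii).

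Define $Z_0=Z$ and
\begin{align*}
Z_{m+1}=\Gamma_{f_{m,r}}\cdots\Gamma_{f_{m,2}}\Gamma_{f_{m,1}}Z_m.
\end{align*}
These complexes lie in nonnegative degrees. By Lemma \ref{lem:loc}, the map $Z_m\to Z$ induces an isomorphism on $\Ext^*(N,-)$. By Lemma \ref{lem:Ow}, the cohomology of $Z_m$ lies in $\cO_{c^m}$.

We show by induction that $H^j(Z_m)\in\mathcal I$ for $j<m$. For $m=0$ there is nothing to prove. Assume the statement for $m$. A module in $\mathcal I$ localizes to zero. So by \eqref{eq:les}, each of the $r$ functors leading to $Z_{m+1}$ leaves $H^j$ unchanged for $j<m$. It replaces $H^m$ by the submodule on which the corresponding $f_{m,i}$ is locally nilpotent. Therefore $H^m(Z_{m+1})$ is a submodule of $H^m(Z_m)$ on which $f_{m,1},\ldots,f_{m,r}$ are all locally nilpotent. By Lemma \ref{lem:int} it lies in $\mathcal I$. This completes the induction.

Let $Y$ be the canonical truncation $\tau_{\leq k-1}Z_k$, which is a subcomplex of $Z_k$. Then (i) holds. The cohomology of $Z_k/Y$ lies in degrees at least $k$, so $\Ext^n(N,Z_k/Y)=0$ for $n<k$. This gives (ii).
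\end{proof}

\section{The main result}

\begin{theorem}\label{thm:main}
Let $\g$ be an indecomposable symmetrizable Kac--Moody algebra of affine or indefinite type, and let $q$ be transcendental over $\mathbb Q$. For $n\geq 0$ and $\mu\in Q$,
\begin{align*}
\dim\HH^n(U^+_q)_\mu=
\begin{cases}
\dim H^{n-2\ell(w)}(\Omega X;\C)&\text{if $\mu=2(w\rho-\rho)$ with $w\in W$},\\
0&\text{if $\mu$ is not of this form}.
\end{cases}
\end{align*}
\end{theorem}

The element $w$ is unique when it exists, because $\rho$ has trivial stabilizer. Two lemmas precede the proof.

\begin{lemma}\label{lem:vanish}
Let $\g$ have infinite type, let $0\neq\eta\in P^+$, and let $\lambda\in W\cdot\eta$. If $Z$ is a direct sum of copies of $L(\eta)$, then $\Ext^*(N(\lambda),Z)=0$.
\end{lemma}
\begin{proof}
Write $\lambda=w\cdot\eta$. By Lemma \ref{lem:ext}(i), it suffices to show that
\begin{align*}
v\cdot 0-\lambda=v\rho-w(\eta+\rho)
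\end{align*}
is never a weight of $L(\eta)$. Suppose that it is, and put $u=v^{-1}w$. The set of weights is $W$-invariant, so there exist $\beta,\beta'\in Q^+$ with
\begin{align*}
\rho-u(\eta+\rho)=\eta-\beta,\qquad\qquad u(\eta+\rho)=\eta+\rho-\beta'.
\end{align*}
Adding these equations gives $2\eta=\beta+\beta'\in Q^+$. By Proposition \ref{prop:inf}(i), $\eta(h_i)=0$ for all $i$. So $L(\eta)$ has dimension one and $\beta=0$. Now $u(\eta+\rho)=\rho-\eta$ is dominant. An orbit contains at most one dominant weight, so $\rho-\eta=\rho+\eta$. This contradicts $\eta\neq 0$.
\end{proof}

\begin{lemma}\label{lem:EM}
Let $w\in W$, and let $Y$ be a bounded complex in $\cW$ such that $\g$ acts trivially on $H^*(Y)$. Suppose that a chain map $Y\to\nabla(w\cdot 0)$ induces an isomorphism on $\Ext^n(\C,-)$ for $n<k$. Then
\begin{align*}
H^j(Y)\cong H^{j-\ell(w)}(\Omega X;\C)\qquad\quad (j<k-1).
\end{align*}
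\end{lemma}
\begin{proof}
For a differential graded $\cA$-module $D$ that is bounded below, let
\begin{align*}
T(D)=\bigoplus_{p\geq 0}(\cA^{>0}[1])^{\otimes p}\otimes D
\end{align*}
be the bar complex computing $\Tor^{\cA}(\C,D)$. The functor $T$ is exact. Since $\cA^1=0$, the space $\cA^{>0}[1]$ lies in positive degrees, so the filtration by $p$ is finite in each degree. Consequently, if $H^j(D)=0$ for $j<m$, then $H^j(T(D))=0$ for $j<m$. In particular $T$ preserves quasi-isomorphisms.

Put $D=C(\nabla(w\cdot 0))$. The cone of $C(Y)\to D$ has no cohomology in degrees below $k-1$. Hence
\begin{align}
\label{eq:bar}
H^j(T(C(Y)))\cong H^j(T(D))\qquad\quad (j<k-1).
\end{align}
We evaluate the two sides.

Let $Y_0$ be the weight zero subcomplex of $Y$. Restriction of cochains to $\Lambda^0(\g/\h)$ is a chain map $C(Y)\to Y_0$ that kills $\cA^{>0}C(Y)$. It induces a natural map $T(C(Y))\to Y_0$, and we claim that this is a quasi-isomorphism. Suppose first that $Y$ is a single module with trivial action. Then $\cA\otimes Y\to C(Y)$ is a quasi-isomorphism by Lemma \ref{lem:ext}(iii), and so is $T(\cA\otimes Y)\to Y$. This proves the claim in that case. Both sides are exact in $Y$ and preserve quasi-isomorphisms. So the general case follows by truncation and induction on the number of nonzero $H^j(Y)$. Thus the left-hand side of \eqref{eq:bar} is $H^j(Y_0)=H^j(Y)$.

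By Lemma \ref{lem:ext}(ii), $H^*(D)$ is spanned by the class of one cocycle $z$ of degree $l=\ell(w)$. Choose a complement $S$ to the cocycles in $D^l$, and put
\begin{align*}
D'=\C z\oplus S\oplus D^{>l}.
\end{align*}
This is a differential graded submodule, because $\cA^0=\C$. The inclusion $D'\to D$ and the projection $D'\to\C z$ are quasi-isomorphisms of $\cA$-modules, where $\cA^{>0}$ acts as zero on $\C z$. By \eqref{eq:loop}, the right-hand side of \eqref{eq:bar} is $H^{j-l}(\Omega X;\C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\lambda=\mu/2$ and $k=n+2$. Choose $Y\to\nabla(\lambda)$ as in Proposition \ref{prop:approx}. By Proposition \ref{prop:classical}, the number to be found is $\dim\Ext^n(N(\lambda),Y)$. For $N\in\cW$ we use the spectral sequence
\begin{align}
\label{eq:ss}
E_2^{a,b}=\Ext^a(N,H^b(Y))\ \Longrightarrow\ \Ext^{a+b}(N,Y).
\end{align}

Suppose that $L(\eta)$ occurs in $H^*(Y)$, and let $j<k$ be the least degree in which it occurs. Take $N=L(\eta)$ in \eqref{eq:ss}. By Lemma \ref{lem:ext}(iii) the rows $b<j$ vanish. Therefore
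\begin{align*}
\Ext^j(L(\eta),\nabla(\lambda))\cong\Ext^j(L(\eta),Y)\cong\Hom_\g(L(\eta),H^j(Y))\neq 0.
\end{align*}
By Lemma \ref{lem:ext}(ii) we obtain $\lambda\in W\cdot\eta$.

Assume that $\lambda\notin W\cdot 0$. Then any $L(\eta)$ occurring in $H^*(Y)$ has $\eta\neq 0$, and $\eta$ is determined by $\lambda$. Take $N=N(\lambda)$ in \eqref{eq:ss}. Every term vanishes by Lemma \ref{lem:vanish}, so $\HH^n(U)_\mu=0$.

Now assume that $\lambda=w\cdot 0$, which means $\mu=2(w\rho-\rho)$. Then only $\eta=0$ occurs, so $\g$ acts trivially on $H^*(Y)$. Again take $N=N(\lambda)$. By Lemma \ref{lem:ext}(i), the term $E_2^{a,b}$ equals $H^b(Y)$ for $a=\ell(w)$ and is zero for all other $a$. Using Lemma \ref{lem:EM}, we conclude that
\begin{align*}
\Ext^n(N(\lambda),Y)\cong H^{n-\ell(w)}(Y)\cong H^{n-2\ell(w)}(\Omega X;\C).
\end{align*}
This proves the theorem.
\end{proof}

\section{Some consequences of the main result}

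In this section $\g$ has infinite type. Recall the series $W(t)$ from \eqref{eq:ck}.

\begin{corollary}\label{cor:total}
For $n\geq 0$ the space $\HH^n(U^+_q)$ is finite-dimensional, and
\begin{align*}
\dim\HH^n(U^+_q)=\dim H^n(X\times\Omega X;\C).
\end{align*}
\end{corollary}
\begin{proof}
Sum Theorem \ref{thm:main} over $\mu$. The Poincar\'e series of $X$ is $W(t^2)$, and the Betti numbers of $\Omega X$ are finite by \eqref{eq:loop}.
\end{proof}

\begin{corollary}\label{cor:der}
The center of $U^+_q$ is $\F$. Every derivation of $U^+_q$ is the sum of an inner derivation and a derivation that multiplies each $x_i$ by a scalar.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, only the weight $0$ occurs for $n\leq 1$. We have $U_0=\F$ and $U_{\alpha_i}=\F x_i$.
\end{proof}

\begin{corollary}
If $\g$ is indefinite, then \eqref{eq:indef} holds.
\end{corollary}
\begin{proof}
By \cite{kacG,ZJ}, the algebra $H^*(X;\C)$ is a polynomial algebra on generators of even degree, modulo one nonzero quadratic form in the generators of degree $2$. By \eqref{eq:ck} there are $c_k$ generators of degree $2k$. Since $X$ is formal, its minimal model has these generators and one more, of degree $3$. So $H^*(\Omega X;\C)$ is free graded-commutative on $c_k$ generators of degree $2k-1$ for each $k$, together with one generator of degree $2$. Now use Corollary \ref{cor:total}.
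\end{proof}

\begin{corollary}\label{cor:affine}
Let $\g$ be the untwisted affine algebra attached to a simple Lie algebra with exponents $m_1,\ldots,m_{r-1}$. Then
\begin{align*}
\sum_{n\geq 0}\dim\HH^n(U^+_q)\,t^n=W(t^2)\,(1+t)^{r-1}\prod_{j=1}^{r-1}\frac{1+t^{2m_j-1}}{1-t^{2m_j}}.
\end{align*}
\end{corollary}
\begin{proof}
Let $G$ be the corresponding compact simply connected group, with maximal torus $H$. The space $X$ is homotopy equivalent to $\Omega G\times G/H$; see \cite[Chapter~8]{PS}. The inclusion $H\to G$ is null-homotopic, so
\begin{align*}
\Omega X\simeq\Omega^2G\times\Omega G\times H.
\end{align*}
Rationally, $G$ is a product of spheres of dimensions $2m_j+1$. Hence the three factors have Poincar\'e series $\prod_j(1+t^{2m_j-1})$, $\prod_j(1-t^{2m_j})^{-1}$ and $(1+t)^{r-1}$. Now use Corollary \ref{cor:total}.
\end{proof}

\section{The case of finite type}

Proposition \ref{prop:classical} holds in every type. In finite type it can be restated in terms of highest weight modules alone.

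\begin{proposition}\label{prop:finite}
Let $\g$ be finite-dimensional, and put $d=\dim\n^+$. For $\mu\in Q$ and $\lambda=\mu/2$,
\begin{align*}
\dim\HH^n(U^+_q)_\mu=\dim\Ext^{d-n}(M(-\lambda-2\rho),M(\lambda)).
\end{align*}
This number is zero unless $-(\lambda+\rho)\in W(\lambda+\rho)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:ext}(i) and Poincar\'e duality for $\n^-$,
\begin{align*}
\Ext^n(N(\lambda),\nabla(\lambda))=H^n(\n^-,\nabla(\lambda))_{-\lambda}\cong H_{d-n}(\n^-,\nabla(\lambda))_{-\lambda-2\rho}.
\end{align*}
The last space is dual to $H^{d-n}(\n^+,M(\lambda))_{-\lambda-2\rho}$, which is the extension group in the statement. So the formula follows from Proposition \ref{prop:classical}. The group vanishes unless the two Verma modules have the same central character.
\end{proof}

\section{Appendix A}

We illustrate Theorem \ref{thm:main} with the algebra studied in \cite{beck}.

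\begin{example}\rm
Let $\g=\widehat{\mathfrak{sl}}_2$, with simple roots $\alpha_1,\alpha_2$. Here $r=2$ and $m_1=1$, so $\Omega X$ has Poincar\'e series $(1+t)/(1-t)$. For each $k\geq 1$ the group $W$ has two elements of length $k$. They contribute the weights
\begin{align*}
-k(k+1)\alpha_1-k(k-1)\alpha_2,\qquad\quad -k(k-1)\alpha_1-k(k+1)\alpha_2.
\end{align*}
The table gives $\dim\HH^n(U^+_q)_\mu$ for $n\leq 5$. No other weights occur in this range.
\begin{center}
\begin{tabular}{c|cccccc}
$\mu$ & $n=0$ & $1$ & $2$ & $3$ & $4$ & $5$\\ \hline
$0$ & 1&2&2&2&2&2\\
$-2\alpha_1$ & 0&0&1&2&2&2\\
$-2\alpha_2$ & 0&0&1&2&2&2\\
$-6\alpha_1-2\alpha_2$ & 0&0&0&0&1&2\\
$-2\alpha_1-6\alpha_2$ & 0&0&0&0&1&2\\ \hline
total & 1&2&4&6&8&10
\end{tabular}
\end{center}
By Corollary \ref{cor:affine}, the totals have generating function
\begin{align*}
\frac{1+t^2}{(1-t)^2}=1+\sum_{n\geq 1}2n\,t^n.
\end{align*}
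\end{example}

\end{document}
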